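\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\begin{center}
{\bf\Large The Fermion Mass Hierarchy and the Optimal Bulk Higgs\\[.15cm] in a General Warped Geometry.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In AdS${}_5$, a bulk Higgs whose vacuum expectation value (VEV) has exponent two gives a range of Dirac masses close to that observed, and this exponent has been argued to be optimal. It is shown that a precise form of this statement holds for every warp factor $e^{-A}$, at tree level and to all orders in the VEV. The $T$ parameter is proved to increase whenever the VEV is shifted towards the IR. At given volume and given $T$, the profile $h\propto e^{2A}$ uniquely minimises the largest local tuning of the electroweak scale. It also gives the heaviest minimum Dirac mass of any VEV whose exponent never falls below two. This mass is fixed by $T$, the volume and the UV curvature scale $k$, independently of the shape of the space. For $k=10^{18}$ GeV, the usual volume and a unit Yukawa coupling it is at least $8\times10^{-4}$ eV. For the same $k$, and without a custodial symmetry, every space obeying the null energy condition is found to be tuned to at least one part in $3.7\times10^{3}$. The modified metrics known to permit Kaluza-Klein masses near 1 TeV are no exception, since they transfer the tuning to the bulk Higgs mass.
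\end{abstract}

\section{Introduction.}

The electroweak (EW) scale lies some fifteen orders of magnitude below the Planck scale, and the neutrino masses lie almost as far below the EW scale. The Randall-Sundrum (RS) model \cite{RS} accounts for the first ratio by a gravitational redshift, and bulk fermions then acquire exponentially different masses \cite{GN}. Agashe, Okui and Sundrum observed that a bulk Higgs links the two ratios \cite{AOS}. Fermions pushed towards the UV still overlap with the tail of the Higgs VEV, so their masses level off at a minimum value. In AdS${}_5$ the corresponding Yukawa coupling is at most of order the inverse warp factor.

Archer \cite{Archer} studied this range of masses for a VEV $h\sim e^{(2+\alpha)kr}$, in AdS${}_5$ and in one family of modified metrics. He found that $\alpha\approx0$ gives masses from about $10^{-5}$ eV to $200$ GeV and argued that $\alpha\approx0$ is optimal. The evidence was largely numerical, and his general argument that a flatter VEV lowers the $T$ parameter is, as he notes, not a proof. Shortly afterwards it was pointed out that in AdS${}_5$ the minimum mass is too small to account for the neutrino spectrum, unless $k$ is well below the Planck scale \cite{GQW}.

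Much less is settled once the geometry is left free. Delgado and Falkowski showed, for a brane Higgs, that $T$ is enhanced by a volume factor in any background, and argued heuristically that this factor is large \cite{DF}. Cabrer, von Gersdorff and Quir\'os obtained $T$ at leading order for any metric and any bulk VEV \cite{CGQ}. They also found spaces in which the bound on the Kaluza-Klein (KK) mass falls from about 7 TeV to about 1 TeV, apparently with little tuning (see also \cite{CGQnote,Gersdorff,Quiros,Iyer}). This suggests that a suitable geometry might do much better than AdS${}_5$ with $\alpha=0$, and that the range of fermion masses found there might be an accident of that space.

Here we answer these questions by inequalities that hold for all geometries at once. The results are the following.
\begin{itemize}
\item Shifting the VEV towards the IR, at fixed Fermi constant, always increases $T$. In particular $T$ increases with $\alpha$ in every space and to all orders in the VEV.
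\item The generalisation of $\alpha=0$ is $h\propto e^{2A}$. At given volume and $T$ it is the unique VEV with the least local tuning, and this tuning is found in closed form.
\item The minimum Dirac mass of this VEV is determined by $T$, whatever the shape of the space. No VEV whose exponent stays above two gives a heavier one.
\item For such VEVs no deformation of AdS${}_5$ brings the first KK gauge boson below $8.2$ TeV, at the usual volume.
\item For arbitrary VEVs and volumes, the null energy condition forces a large sensitivity to a single bulk coupling. In a benchmark of the modified metrics, the sensitivity to the bulk mass exceeds that usually quoted by a factor of $2\times10^8$.
\end{itemize}
Our starting point is the holographic calculation of \cite{CGQ}. Comparison arguments for general metrics were used to prove $S>0$ in \cite{ACGR}. Exact zero momentum solutions were used in \cite{HS} and, for a power law VEV in AdS${}_5$, in \cite{ACCN}. The method of proof is Sturm's. To our knowledge the inequalities themselves are new.

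Section \ref{sec:model} defines the model and the measure of tuning, and section \ref{sec:ferm} treats the fermion masses. The main inequalities are stated in section \ref{sec:EW} and are applied to modified metrics in section \ref{sec:mod}. Section \ref{sec:conc} contains the conclusions. The proofs are collected in the appendix.

\section{The Model.}\label{sec:model}

We take a bulk $\mathrm{SU}(2)\times\mathrm{U}(1)$ gauge symmetry, with constant 5D couplings $g$ and $g'$, and a bulk Higgs doublet $\Phi$. As in \cite{Archer}, there is no custodial symmetry, there are no brane kinetic terms and we work at tree level in a fixed background. We write $c_w^2=1-s_w^2=g^2/(g^2+g'^2)$. All numbers below are evaluations of closed formulae with $v=246.2$ GeV, $m_H=125$ GeV, $c_w^2=0.769$ and a fine structure constant $\hat\alpha=1/128$.

\subsection{The Geometry.}

The metric is
\begin{equation}
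ds^2=e^{-2A(r)}\eta_{\mu\nu}dx^\mu dx^\nu-dr^2,\qquad 0\leqslant r\leqslant R,\qquad A(0)=0,\qquad \Omega\equiv e^{A(R)},
\end{equation}
and $k$ denotes the curvature scale in the UV. The RS model has $A=kr$, with a volume $kR=34.5$ when $\Omega=10^{15}$. A prime on $A$ or $h$ denotes $\partial_r$. The function $A$ is arbitrary unless we say otherwise. Some results use $A'\geqslant k$, and one also uses $A''\geqslant0$. The latter is the null energy condition in Einstein gravity \cite{FGPW}, and it implies the former if $A'(0)\geqslant k$. It will be convenient to use the coordinate
\begin{equation}
u(r)=\int_0^r e^{2A}\,d\tilde r,\qquad U\equiv u(R).
\end{equation}

\subsection{The Higgs VEV.}\label{sec:vev}

With $\langle\Phi\rangle=(0,h(r))^T/\sqrt2$, everything will be expressed through
\begin{equation}
\sigma\equiv e^{-4A}h^2 .
\end{equation}
We say that the VEV has \emph{exponent two} if $\sigma$ is constant, that is $h\propto e^{2A}$. We call it \emph{monotonic} if $\sigma$ is non-decreasing. In the dual language, the running dimension $h'/(hA')$ of a monotonic VEV never falls below two, so that the Higgs mass operator is never relevant \cite{LO,Gersdorff}.

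Our inequalities involve only $\sigma$ and so hold for any Higgs potential. The usual example has a bulk term $M^2(r)|\Phi|^2$, a UV brane term $M_{\rm UV}|\Phi|^2$ and an IR brane potential that fixes the normalisation of $h$. Then
\begin{equation}\label{hode}
h''-4A'h'=M^2h,\qquad h'(0)=M_{\rm UV}h(0),
\end{equation}
and $\psi=e^{-2A}h$ obeys
\begin{equation}\label{psiode}
\partial_r^2\psi=\left(M^2+4A'^2-2A''\right)\psi,\qquad \partial_r\psi(0)=\left(M_{\rm UV}-2A'(0)\right)\psi(0).
\end{equation}
Hence the VEV is monotonic whenever
\begin{equation}\label{localBF}
M^2\geqslant 2A''-4A'^2\qquad\mbox{and}\qquad M_{\rm UV}\geqslant2A'(0),
\end{equation}
and it has exponent two when both are equalities. So an exponent two VEV exists in every space. In AdS${}_5$, where $M^2=(\alpha^2-4)k^2$, the first condition is the Breitenlohner-Freedman bound.

The value of $M_{\rm UV}$ requires some care. The choice $M_{\rm UV}=k$ made in \cite{Archer} gives, in AdS${}_5$, $\psi\propto\cosh\alpha kr-\alpha^{-1}\sinh\alpha kr$. For small $\alpha$ this vanishes at $kr\approx1$, and such a vacuum is unstable.\footnote{Let $h(r_0)=0$ and take the Higgs fluctuation $H$ equal to $h$ for $r<r_0$ and zero beyond. By (\ref{hode}), its quadratic energy $\int e^{-4A}\left((\partial_rH)^2+M^2H^2\right)dr+M_{\rm UV}H(0)^2$ vanishes. If there were no tachyon, $H$ would be a minimiser and would solve (\ref{hode}) everywhere. This is impossible for a non-zero function that vanishes on an interval.} We shall take $h>0$, as (\ref{localBF}) guarantees.

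\subsection{Measuring the Tuning.}

Suppose that the 5D potential is changed by $\epsilon\,Q(r)|\Phi|^2$, where $Q$ is of order the curvature. Since $h$ is a stationary point, the energy density of the broken vacuum shifts at first order by exactly $\frac{\epsilon}{2}\int Q\sigma\,dr$. In the Standard Model the same shift would be produced by changing the mass parameter $\mu^2=-m_H^2/2$ by $\epsilon v^{-2}\int Q\sigma\,dr$. We therefore define the sensitivity
\begin{equation}\label{DeltaQ}
\Delta[Q]\equiv\frac{2}{m_H^2v^2}\int_0^R Q\,\sigma\,dr ,
\end{equation}
which is the usual measure $|\partial\ln\mu^2/\partial\epsilon|$ \cite{BG} in the low energy theory. For a mass term of size $k$ localised at the point $r$ it becomes
\begin{equation}\label{Deltar}
\Delta(r)=\frac{2k\,\sigma(r)}{m_H^2v^2}.
\end{equation}
Here $\Delta(0)$ and $\Delta(R)$ are the sensitivities to the two brane masses, and $1/\Delta(R)$ is the measure of tuning in eq.~(2.21) of \cite{CGQ}. The intermediate values describe the bulk mass at intermediate scales. We write $\Delta_{\min}$ and $\Delta_{\max}$ for the extreme values of $\Delta(r)$ over the space.

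\section{Fermion Masses.}\label{sec:ferm}

Neglecting mixing with the KK fermions, a zero mode has the Dirac mass $\frac{Y}{\sqrt2}\int h f_Lf_R\,dr$, where $\int e^Af_{L,R}^2\,dr=1$ and $Y=\tilde Y/\sqrt k$. As in \cite{Archer} we exclude split fermions, and we take $f_L=f_R=f\propto e^{-ckr}$. Then
\begin{equation}
m(c)=\frac{Y}{\sqrt2}\int_0^R \left(e^Af^2\right)e^{A}\sqrt{\sigma}\;dr
\end{equation}
is an average of $Ye^A\sqrt{\sigma/2}$. The limits $c\to\pm\infty$ give the two plateaus
\begin{equation}\label{plateaus}
m_{\rm UV}=\tilde Y\sqrt{\frac{\sigma(0)}{2k}},\qquad m_{\rm IR}=\tilde Y\,\Omega\sqrt{\frac{\sigma(R)}{2k}} .
\end{equation}
For a monotonic VEV and increasing $A$, every $m(c)$ lies between them. Comparing with (\ref{Deltar}) gives, in any space,
\begin{equation}\label{floor}
m_{\rm UV}=\tilde Y\,\frac{m_Hv}{2k}\sqrt{\Delta(0)},\qquad\qquad \frac{m_{\rm IR}}{m_{\rm UV}}=\Omega\sqrt{\frac{\Delta(R)}{\Delta(0)}}\; .
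\end{equation}
So the minimum mass measures the sensitivity of the EW scale to the UV brane. For $k=10^{18}$ GeV it equals $1.5\times10^{-5}\,\tilde Y\sqrt{\Delta(0)}$ eV. A plateau at $0.05$ eV therefore costs $\Delta(0)\approx10^7/\tilde Y^2$, and no choice of geometry can remove the difficulty noted in \cite{GQW}. Also, for a monotonic VEV the fermion hierarchy is at least $\Omega$, with equality only for exponent two.

To turn (\ref{floor}) into a prediction we need to know $\Delta(0)$. It turns out that this is controlled by the $T$ parameter.

\section{Electroweak Constraints.}\label{sec:EW}

For the EW observables we place the light fermions on the UV brane.\footnote{The leading order result for universal bulk fermions is eq.~(3.24) of \cite{CGQ}. In AdS${}_5$, with $c=0.7$ as in \cite{Archer} and an IR peaked VEV, it differs from the UV brane result by a relative amount of order $\Omega^{-0.4}$.} Let $\lambda_W=g^2/4$ and $\lambda_Z=(g^2+g'^2)/4$. At zero momentum, the holographic profile of $V=W,Z$ obeys $\partial_r(e^{-2A}\partial_rG_V)=\lambda_Ve^{-2A}h^2G_V$, with a Neumann condition in the IR. In the coordinate $u$ this reads
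\begin{equation}\label{Gode}
\partial_u^2G_V=\lambda_V\,\sigma\,G_V,\qquad G_V(0)=1,\qquad \partial_uG_V(U)=0 .
\end{equation}
The metric has dropped out, and this is why general bounds are possible. Define
\begin{equation}\label{vF}
v_V^2=\int_0^U\sigma G_V\,du,\qquad F_V(u)=\frac1{v_V^2}\int_u^U\sigma G_V\,d\tilde u .
\end{equation}
The Fermi constant fixes $v_W=v$. The ratio of neutral to charged current strengths at low energy is $\rho=v_W^2/v_Z^2$, and we set $\hat\alpha T\equiv\rho-1$, which agrees at first order with the definition of \cite{PT}. In appendix \ref{app:T} it is shown that, exactly,
\begin{equation}\label{Texact}
T=\frac{\pi v^2R}{c_w^2}\int_0^U F_WF_Z\,du .
\end{equation}
Setting $G_V=1$ in $F_V$ returns the leading order formula of \cite{CGQ}. A recent fit, with the third oblique parameter set to zero, gives $T=0.02\pm0.05$ \cite{fit}. We shall use $T\leqslant0.12$, without exploiting the correlation with $S$, and assume that loop corrections do not cancel the tree level term.

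\subsection{Comparing Two VEVs.}\label{sec:compare}

Consider two models with the same $g$, $g'$, $R$ and $v$. Their metrics may differ. Regard $\sigma_1$ and $\sigma_2$ as functions of $u$, set to zero beyond the respective IR branes. In appendix \ref{app:comp} we prove that if, for some $u_0$,
\begin{equation}\label{cross}
\sigma_2\leqslant\sigma_1\quad\mbox{for }u<u_0\qquad\mbox{and}\qquad\sigma_2\geqslant\sigma_1\quad\mbox{for }u>u_0,
\end{equation}
then
\begin{equation}\label{comp}
T_2\geqslant T_1\qquad\mbox{and}\qquad G_{W,2}(u)\leqslant G_{W,1}(u)\leqslant1 ,
\end{equation}
with $T_2=T_1$ only if the two profiles coincide.

Now take two positive solutions of (\ref{hode}) in the same space, with $M_2^2\geqslant M_1^2$ and $M_{{\rm UV},2}\geqslant M_{{\rm UV},1}$. The Wronskian $e^{-4A}(h_1h_2'-h_2h_1')$ is non-negative at $r=0$, and its derivative is $e^{-4A}(M_2^2-M_1^2)h_1h_2\geqslant0$. So $h_2/h_1$ is non-decreasing and (\ref{cross}) holds. Therefore $T$ increases with $\alpha$ in every space, as was argued in \cite{Archer}, and the contrived exceptions allowed for there do not exist. The same is true of $1-G_W$, which measures the non-universality of the low energy $W$ coupling to fermions at different positions.

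\subsection{The Size of the Fermion Mass Hierarchy.}

We can now state the main result. Define
\begin{equation}\label{Dstar}
\Delta_*\equiv\frac{2\pi v^2}{3c_w^2m_H^2}\,\frac{kR}{T},\qquad\qquad\eta\equiv\frac{3\hat\alpha c_w^2}{s_w^2}\approx0.078 .
\end{equation}
Then for every metric and every VEV
\begin{equation}\label{main}
\boxed{\;\frac{\Delta_{\min}}{1+\eta T}\;\leqslant\;\Delta_*\;\leqslant\;\Delta_{\max}\;}
\end{equation}
as is proved in appendix \ref{app:main}. For exponent two $\Delta_{\min}=\Delta_{\max}$, so both inequalities are saturated up to the factor $1+\eta T$, which is less than $1.01$. Moreover, any other VEV with the same $R$, $v$ and $T$ has a strictly larger $\Delta_{\max}$ and a strictly smaller $\Delta_{\min}$. This is the sense in which exponent two is optimal. Numerically, $T\leqslant0.12$ requires
\begin{equation}
\Delta_{\max}\geqslant3.0\times10^3\left(\frac{kR}{34.5}\right).
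\end{equation}

For a monotonic VEV we have $\Delta_{\min}=\Delta(0)$. Combining (\ref{main}) with (\ref{floor}) then gives
\begin{equation}\label{mstar}
m_{\rm UV}\leqslant\sqrt{1+\eta T}\;m_*,\qquad\qquad m_*\equiv\tilde Y\,\frac{v^2}{k}\sqrt{\frac{\pi\,kR}{6c_w^2\,T}}\;,
\end{equation}
and for exponent two also $m_{\rm UV}\geqslant m_*$. So in every space the optimal VEV gives, to within half a percent,
\begin{equation}\label{mnum}
m_{\rm UV}=8.5\times10^{-4}\mbox{ eV}\;\;\tilde Y\left(\frac{10^{18}\mbox{ GeV}}{k}\right)\left(\frac{kR}{34.5}\right)^{1/2}\left(\frac{0.12}{T}\right)^{1/2},\qquad m_{\rm IR}=\Omega\,m_{\rm UV}.
\end{equation}
This turns the AdS${}_5$ estimates of \cite{AOS,Archer} into a relation, with a definite coefficient, between a fermion mass and a precision observable.\footnote{The smaller value $10^{-5}$ eV in \cite{Archer} refers to a lower KK scale and to $M_{\rm UV}\neq2k$. At $\alpha=0$, (\ref{psiode}) gives $\psi\propto1+(M_{\rm UV}-2k)r$, which lowers the plateau by a further factor of order $kR$.}

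The relation can also be read backwards. Suppose that the plateau is responsible for anarchic Dirac neutrinos, with $m_{\rm UV}\approx0.05$ eV. Then for $k=10^{18}$ GeV and $kR=34.5$, any monotonic VEV has a tree level $T\lesssim3.5\times10^{-5}\,\tilde Y^2$. Conversely, such neutrinos are obtained at the least tuning allowed by (\ref{main}) when the exponent is two and $k\approx2\times10^{16}\,\tilde Y$ GeV.

\subsection{The Kaluza-Klein Mass.}

Let $m_1$ be the mass of the first KK photon or gluon, and let $j\approx2.405$ be the first zero of $J_0$. If $A'\geqslant k$, the VEV is monotonic and $\eta T<1$, then appendix \ref{app:KK} gives
\begin{equation}\label{KK}
\frac{j^2k^2}{m_1^2}\;\leqslant\;1+2kU\;\leqslant\;1+\frac{6c_w^2\,k\,T}{\pi v^2R\,(1-\eta T)} .
\end{equation}
The unit term is negligible for $m_1\ll k$, and so $T\leqslant0.12$ implies
\begin{equation}\label{KKnum}
m_1\geqslant8.2\mbox{ TeV}\left(\frac{kR}{34.5}\right)^{1/2}.
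\end{equation}
In AdS${}_5$, where $m_1=2.45\,k/\Omega$ \cite{Archer}, the exponent two VEV comes within about $2\%$ of this limit. Hence, at fixed volume and within the monotonic class, no deformation of the metric improves appreciably on the RS model with $\alpha=0$.

\section{Implications for Modified Metrics.}\label{sec:mod}

Two objections may be raised at this point. The bounds weaken if $kR$ is small, as it can be when $A'\gg k$ over much of the space. Also $\Delta_{\max}$ refers to a localised mass term, which need not be a parameter of the original Lagrangian. Both can be met by considering a single bulk coupling.

\subsection{A Bound for Any Volume.}

Take $Q=A'^2$ in (\ref{DeltaQ}). In AdS${}_5$ this is simply a change of $M^2$ in units of $k^2$. In a scalar plus gravity model, $A'$ is a function of the stabilising scalar, so $A'^2|\Phi|^2$ is a local operator. Write
\begin{equation}
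\Delta[A'^2]=\frac{2\Lambda^2}{m_H^2},\qquad\Lambda^2\equiv\frac1{v^2}\int_0^RA'^2\sigma\,dr .
\end{equation}
Suppose that $A''\geqslant0$, $A'(0)\geqslant k$ and $kR\geqslant\frac12$. Then for every VEV, monotonic or not,
\begin{equation}\label{nogo}
T\;\geqslant\;\frac{\pi v^2L}{c_w^2}\left(\frac{4}{9\rho\Lambda^2}-\frac1{2k^2}\right),\qquad L\equiv\max\left\{kR,\;\ln\frac{k}{\sqrt{3\rho}\,\Lambda}\right\}.
\end{equation}
The proof is given in appendix \ref{app:nogo}. The volume enhancement of $T$, anticipated in \cite{DF}, therefore cannot be reduced below the logarithm of the hierarchy. For $k=10^{18}$ GeV, either $\Lambda\geqslant10$ TeV or $L>31.6$. In both cases $T\leqslant0.12$ requires
\begin{equation}\label{nogonum}
\Lambda>5.3\mbox{ TeV},\qquad\Delta[A'^2]\geqslant3.7\times10^3 .
\end{equation}

There is little room to improve the constant. In AdS${}_5$ with $h\propto e^{(2+\alpha)kr}$ and $\alpha>0$, one has $F_V=1-(u/U)^{1+\alpha}$ at leading order and large $\Omega$, so that
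\begin{equation}
T\Lambda^2=\frac{\pi v^2kR}{c_w^2}\,\frac{(1+\alpha)^3}{\alpha(2+\alpha)(3+2\alpha)} .
\end{equation}
At $\alpha=4$ the last factor is $125/264$, within $7\%$ of $4/9$. Note that this measure does not favour $\alpha=0$, for which the factor is $kR/3$. The exponent two VEV spreads its sensitivity evenly over all scales, and a uniform change of the bulk mass adds these contributions coherently. Its optimality is thus a statement about (\ref{main}), (\ref{mstar}) and (\ref{KK}), and not about every measure of tuning.

\subsection{The Tuning Behind a Light KK Scale.}

The models of \cite{CGQ,CGQnote} have
\begin{equation}
A=kr-\frac1{\nu^2}\ln\left(1-\frac r{R+\delta}\right),\qquad h\propto e^{akr},\qquad M^2=a^2k^2-4akA' .
\end{equation}
They satisfy the hypotheses of (\ref{nogo}), and so (\ref{nogonum}) applies to them. It is instructive to see where the tuning lies. The hierarchy problem is taken to be solved when $a\geqslant a_0=2A(R)/kR$, which in our notation is exactly the condition $\Delta(0)\leqslant\Delta(R)$. This compares the two ends of the space. In between, with $x=k(R+\delta-r)$,
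\begin{equation}
\Delta(r)\propto x^{4/\nu^2}e^{-\beta x},\qquad\beta=2a-4,
\end{equation}
which has a maximum at $x=4/(\nu^2\beta)$.

Consider the point $\nu=\frac12$, $k\delta=1$, $A(R)=35$ and $a=a_0$, for which KK masses of about 1 TeV are allowed \cite{Gersdorff}. Here $kR+4\ln(1+kR)=35$, so $kR=22.39$ and $\beta=2.253$, and the maximum lies at $x=7.10$. The peak is well inside the space, and we find
\begin{equation}
\frac{\Delta_{\max}}{\Delta(R)}=\left(\frac{16}{e\beta}\right)^{16}e^{\beta}\approx4.5\times10^7,\qquad\qquad\frac{\Delta[k^2]}{\Delta(R)}\approx\frac{16!\;e^\beta}{\beta^{17}}\approx2\times10^8 .
\end{equation}
The second number refers to a change in the constant term of $M^2$, at fixed geometry. Such a change moves $M^2$ off the one parameter family $a^2k^2-4akA'$. It cannot be undone by redefining the stabilising scalar, since $A'$ is a property of the metric.

It is recognised in \cite{Gersdorff} that the Higgs mass operator becomes relevant in the IR of these spaces. The argument given there is that its coefficient, starting from the UV brane, has by then become too small to matter. However the bulk mass supplies this operator afresh at every scale, including the scale at which it turns relevant. By (\ref{KKnum}), a light KK scale is possible only if $\sigma$ decreases somewhere. The calculations of $S$ and $T$ in \cite{CGQ} are not in question, but these models do not relieve the tuning of the EW scale.

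\section{Conclusions.}\label{sec:conc}

We have shown that the special role of a Higgs VEV with exponent two is not a feature of AdS${}_5$ alone. In any warped space it is the unique profile that minimises the local tuning at given $T$. Among monotonic VEVs it also gives the smallest $T$ in a given space, the narrowest range of fermion masses and the heaviest minimum mass. That mass is given by (\ref{mnum}), and for a Planckian $k$ the present limit on $T$ places it at or above about a millielectronvolt. The same analysis shows that no geometry obeying the null energy condition removes the little hierarchy problem of the minimal model.

These results have definite limits. They are tree level statements, and they do not cover a custodial symmetry \cite{ADMS}, position dependent gauge couplings or light fermions peaked in the IR. They concern Dirac masses only. We have not treated the pseudo-scalars or the KK gluon contributions to flavour physics discussed in \cite{Archer}. Finally, we have shown in what sense exponent two is best, but have given no dynamical reason for the Higgs potential to saturate (\ref{localBF}).

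\appendix
\section{Appendix}

In this appendix a dot denotes $\partial_u$. The function $\sigma$ is non-negative and piecewise continuous. We extend it by zero, and $G_V$ by a constant, to $u>U$. Integrating (\ref{Gode}) backwards from $U$ shows that $G_V$ is positive, convex and non-increasing, so $0<G_V\leqslant1$.

\subsection{The $T$ Parameter.}\label{app:T}

Let $X_V=v_V^2F_V$, so that $\dot X_V=-\sigma G_V$ and $\dot G_V=-\lambda_VX_V$. On shell, the bulk action at zero momentum reduces to a mass term on the UV brane, with coefficient $-\dot G_V(0)=\lambda_Vv_V^2$. The brane currents couple with squared strength $4\lambda_V$, so the four fermion interactions are proportional to $1/v_W^2$ and $1/v_Z^2$. This gives $v_W=v$ and $\rho=v_W^2/v_Z^2$. Now
\begin{equation}
\partial_u\left(X_WG_Z-X_ZG_W\right)=-(\lambda_Z-\lambda_W)X_WX_Z ,
\end{equation}
and integrating over $u$ gives $v_W^2-v_Z^2=\frac{g'^2}{4}v_W^2v_Z^2\int F_WF_Z\,du$. The photon profile is flat, so $g'^2c_w^2=4\pi\hat\alpha R$, and (\ref{Texact}) follows.

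We shall also need the identity
\begin{equation}\label{ratio}
\partial_u\frac{G_Z}{G_W}=-\frac{\lambda_Z-\lambda_W}{G_W^2}\int_u^\infty\sigma G_WG_Z\,d\tilde u ,
\end{equation}
obtained by integrating $\partial_u(G_W\dot G_Z-G_Z\dot G_W)=(\lambda_Z-\lambda_W)\sigma G_WG_Z$. Thus $G_Z/G_W$ decreases strictly up to the end of the support of $\sigma$. It follows that the difference of probability densities $\sigma G_W/v_W^2-\sigma G_Z/v_Z^2$ changes sign once, from negative to positive. Hence
\begin{equation}\label{FWFZ}
F_W\geqslant F_Z .
\end{equation}

\subsection{The Comparison of Two VEVs.}\label{app:comp}

For two profiles let $\mathcal W_V=G_{V,1}\dot G_{V,2}-G_{V,2}\dot G_{V,1}$. Then $\dot{\mathcal W}_V=\lambda_V(\sigma_2-\sigma_1)G_{V,1}G_{V,2}$, and $\mathcal W_V$ vanishes at large $u$. Integrating gives
\begin{equation}\label{wronsk}
v_{V,2}^2-v_{V,1}^2=\int_0^\infty(\sigma_2-\sigma_1)\,G_{V,1}G_{V,2}\,du .
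\end{equation}
In particular, $v_V^2$ increases with $\sigma$. Now assume (\ref{cross}) and equal values of $v$, so that (\ref{wronsk}) vanishes for $V=W$. By (\ref{ratio}), the function $K=G_{Z,1}G_{Z,2}/(G_{W,1}G_{W,2})$ is non-increasing, and it decreases strictly up to the end of the larger support. Subtracting $K(u_0)$ times the $W$ relation from the $Z$ relation gives
\begin{equation}
v_{Z,2}^2-v_{Z,1}^2=\int_0^\infty(\sigma_2-\sigma_1)\left(K(u)-K(u_0)\right)G_{W,1}G_{W,2}\,du\leqslant0 ,
\end{equation}
because the first two factors have opposite signs. So $\rho_2\geqslant\rho_1$, with equality only if $\sigma_1=\sigma_2$ almost everywhere.

Finally, $\mathcal W_W$ vanishes at $u=0$ and at large $u$, and it first decreases and then increases. Hence $\mathcal W_W\leqslant0$, and $G_{W,2}/G_{W,1}$ is non-increasing from its initial value of one. This proves (\ref{comp}).

\subsection{The Uniform Profile and the Main Inequality.}\label{app:main}

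Call a profile uniform if $\sigma=\sigma_0$ for $u<\ell$ and $\sigma=0$ beyond. This is the exponent two VEV in a space with $U=\ell$. Solving (\ref{Gode}) gives $v_V^2=\sqrt{\sigma_0/\lambda_V}\,\tanh(\sqrt{\lambda_V\sigma_0}\,\ell)$. Put $\theta=\sqrt{\lambda_W\sigma_0}\,\ell$, $\tau=\tanh\theta$, $n=1/c_w$ and $b=(n^2-1)/3\approx0.1$. Then
\begin{equation}\label{unif}
\tau^2=\frac{\lambda_Wv^4}{\sigma_0},\qquad\theta\tau=\lambda_Wv^2\ell,\qquad\rho=\frac{n\tanh\theta}{\tanh n\theta}.
\end{equation}
Since $\eta=\hat\alpha/b$, we have $\rho-1=b\,\eta T$. We claim that the uniform profile obeys
\begin{equation}\label{unifbound}
\tau^2\leqslant\eta T\leqslant\frac{\tau^2}{1-\tau^2}.
\end{equation}
For the left inequality, $z(\tau)=n^{-1}\tanh n\theta$ solves $(1-\tau^2)\partial_\tau z=1-n^2z^2$ with $z(0)=0$. The function $\bar z=\tau/(1+b\tau^2)$ satisfies
\begin{equation}
(1-\tau^2)\partial_\tau\bar z-1+n^2\bar z^2=\frac{b(1-b)\tau^4}{(1+b\tau^2)^2}\geqslant0 .
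\end{equation}
So $z\leqslant\bar z$, and $\rho=\tau/z\geqslant1+b\tau^2$. For the right inequality, write $\rho=\chi(n\theta)/\chi(\theta)$, where
\begin{equation}
\chi(x)=x\coth x=1+2\sum_{p\geqslant1}\frac{x^2}{x^2+\pi^2p^2}.
\end{equation}
Term by term, $\chi(n\theta)-\chi(\theta)\leqslant(n^2-1)\theta^2/3$, and $\chi\geqslant1$. So $\rho-1\leqslant b\theta^2\leqslant b\sinh^2\theta=b\tau^2/(1-\tau^2)$.

Now take any profile on $[0,U]$ and define
\begin{equation}\label{sigstar}
\sigma_*\equiv\frac{\lambda_Wv^4}{\eta T}=\frac{\pi Rv^4}{3c_w^2T},
\end{equation}
which corresponds to $\Delta_*$ through (\ref{Deltar}).

First let $\sigma_0=\sigma_{\max}$. By (\ref{wronsk}), the uniform profile with $\ell=U$ has at least the required value of $v$, so some $\ell\leqslant U$ reproduces $v$. Then (\ref{cross}) holds with $u_0=\ell$ and with the uniform profile as $\sigma_1$. By (\ref{comp}) and (\ref{unifbound}), $\eta T\geqslant\lambda_Wv^4/\sigma_{\max}$, that is $\sigma_{\max}\geqslant\sigma_*$.

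Next let $\sigma_0=\sigma_{\min}$. If $\sigma_{\min}\leqslant\lambda_Wv^4$, then $\sigma_{\min}\leqslant\eta T\sigma_*$ and there is nothing to prove. Otherwise (\ref{unif}) has a solution $\ell$, and $\ell\geqslant U$ by (\ref{wronsk}). Then (\ref{cross}) holds with $u_0=U$ and with the uniform profile as $\sigma_2$. So $\eta T\leqslant\tau^2/(1-\tau^2)$, which rearranges to $\sigma_{\min}\leqslant(1+\eta T)\sigma_*$. This proves (\ref{main}).

For uniqueness, take a uniform profile of height $\sigma_0$ and a different profile with the same $R$ and $v$. If the latter has $\sigma_{\max}\leqslant\sigma_0$, then (\ref{cross}) holds as above and its $T$ is strictly larger. If it has $\sigma_{\min}\geqslant\sigma_0$, its $T$ is strictly smaller. So equal values of $T$ require $\sigma_{\min}<\sigma_0<\sigma_{\max}$.

\subsection{The First KK Mass.}\label{app:KK}

Since $\partial_ue^{2A}=2A'$, the condition $A'\geqslant k$ gives
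\begin{equation}\label{wlow}
e^{2A}\geqslant w\equiv1+2ku .
\end{equation}
A massive KK photon obeys $\partial_r(e^{-2A}\partial_rf)=-m^2f$ with Neumann conditions. Hence $\phi=e^{-2A}\partial_rf$ vanishes on both branes and obeys $\partial_r^2\phi=-m^2e^{2A}\phi$. With $y=\sqrt w$,
\begin{equation}
m^2=\frac{\int e^{2A}\dot\phi^2\,du}{\int\phi^2\,du}\geqslant\frac{\int w\,\dot\phi^2\,du}{\int\phi^2\,du}=k^2\,\frac{\int y\,(\partial_y\phi)^2\,dy}{\int y\,\phi^2\,dy}\geqslant\frac{j^2k^2}{1+2kU}.
\end{equation}
In the last step $\phi$ is extended by zero to $0\leqslant y<1$, and we use the lowest Dirichlet eigenvalue of a disc of radius $\sqrt{1+2kU}$. This is the first inequality of (\ref{KK}).

For the second, compare a monotonic VEV with the uniform profile that has $\ell=U$ and the same $v$. Their difference is non-decreasing on $[0,U]$, so (\ref{cross}) holds and $\eta T\geqslant\tau^2$. Using $\theta\coth\theta-\theta\tanh\theta=2\theta/\sinh2\theta\leqslant1$ and (\ref{unif}),
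\begin{equation}
\frac1{\eta T}\leqslant\frac1{\tau^2}=\frac{\theta\coth\theta}{\lambda_Wv^2U}\leqslant1+\frac1{\lambda_Wv^2U}.
\end{equation}
By (\ref{sigstar}) this gives $U\leqslant3c_w^2T/\left(\pi v^2R(1-\eta T)\right)$, as required.

\subsection{The Bound from the Null Energy Condition.}\label{app:nogo}

Let $q=A'^2e^{-2A}$, and let $\langle\,\cdot\,\rangle$ denote an average with the probability density $\sigma G_Z/v_Z^2$ in $u$. Since $G_Z\leqslant1$,
\begin{equation}\label{qav}
\langle q\rangle\leqslant\rho\Lambda^2 .
\end{equation}

We first bound $q$ from below. Because $A'$ is non-decreasing and at least $k$, we have $e^{2A}\leqslant1+2A'u\leqslant(A'/k)\,w$, and so $q\geqslant kA'/w$. Convexity and (\ref{wlow}) also give $A'\geqslant A/R\geqslant(\ln w)/2R$. Hence
\begin{equation}
q\geqslant q_0(w)\equiv\frac k{Rw}\max\left\{kR,\;\tfrac12\ln w\right\},
\end{equation}
and $q_0$ is decreasing on $w>0$ when $kR\geqslant\frac12$. Set
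\begin{equation}
w_0=\frac{2kL}{3R\rho\Lambda^2}.
\end{equation}
Then $\max\{kR,\frac12\ln(w_0/2)\}\geqslant L$. This is trivial if $L=kR$, and otherwise $w_0/2>k^2/(3\rho\Lambda^2)=e^{2L}$. So $q_0\geqslant kL/(Rw)$ for $w\geqslant w_0/2$, and since $q_0$ is decreasing,
\begin{equation}\label{qlow}
q\geqslant\frac{kL}R\min\left\{\frac1w,\;\frac2{w_0}\right\}\qquad\mbox{for all }w .
\end{equation}

Next regard $F_Z$ as a function $F(w)$, and extend it by one on $0\leqslant w<1$ and by zero beyond the IR brane. Introduce $\varphi(w)=\min\{1,w_0^2/w^2\}$ and its integral $I(w)=\int_0^w\varphi$. Then $\int_0^\infty\varphi^2dw=\frac43w_0$, while $I=w$ for $w\leqslant w_0$ and $I=2w_0-w_0^2/w$ for $w\geqslant w_0$. Since $w+w_0^2/w\geqslant2w_0$ and $I\geqslant0$,
\begin{equation}\label{Ilow}
I(w)\geqslant2w_0-w_0^2\min\left\{\frac1w,\;\frac2{w_0}\right\}.
\end{equation}
An integration by parts gives $\int F\varphi\,dw=\langle I\rangle$. Using $F^2\geqslant2F\varphi-\varphi^2$, followed by (\ref{Ilow}), (\ref{qlow}) and (\ref{qav}),
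\begin{equation}
1+2k\int_0^UF_Z^2\,du=\int_0^\infty F^2dw\geqslant2\langle I\rangle-\frac43w_0\geqslant\frac83w_0-\frac{2w_0^2R\rho\Lambda^2}{kL}=\frac{8kL}{9R\rho\Lambda^2}.
\end{equation}
Substituting this and (\ref{FWFZ}) into (\ref{Texact}), and using $kR\leqslant L$ in the subtracted term, gives (\ref{nogo}).

\end{document}
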